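\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cF}{\mathcal F}
\newcommand{\oO}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[Robin problems for Hessian equations]{Robin and Neumann Problems for Hessian Equations on $(k-1)$-Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain and $2\le k\le n$. We prove that the Robin torsion and eigenvalue problems for the $k$-Hessian operator have smooth admissible solutions for every positive Robin parameter if $\pO$ is strictly $(k-1)$-convex, and only if it is weakly $(k-1)$-convex. On strictly $(k-1)$-convex domains, the Neumann problem
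\[
 \sigma_k(D^2u)=\lambda f,\qquad u_\nu=g,
\]
is solvable exactly when some admissible function has normal derivative less than $g$. For $k\ge3$ and $n\ge2k-1$, an inhomogeneous Robin problem with smooth data may have no classical solution on such a domain. Thus the theorem of Ma and Qiu for uniformly convex domains does not extend to arbitrary data. Finally, we prove the Bossel--Daners inequality for the $2$-Hessian and Monge--Amp\`ere operators. For every positive Robin parameter, the ball uniquely minimizes the eigenvalue among smooth convex, strictly $(k-1)$-convex domains of given perimeter and of given mean width, respectively.
\end{abstract}
\maketitle

\section{Introduction}

The geometry of a domain enters the theory of the $k$-Hessian equation in two ways. It decides existence: by Caffarelli--Nirenberg--Spruck \cite{CNS}, the Dirichlet problem with constant boundary values has a smooth admissible solution exactly when the boundary is strictly $(k-1)$-convex. It also controls the solutions, through concavity properties \cite{LMQS} and isoperimetric inequalities \cite{Tso,Gav,BNT}. Much less is known on both counts under a Robin condition.

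For the Laplacian on regular uniformly convex domains, the Dirichlet concavity properties persist for large Robin parameters \cite{CF,YZ}. They can fail for small ones \cite{ACH}. The ball nevertheless minimizes the first eigenvalue for every positive parameter, by the theorem of Bossel and Daners \cite{Bos,Dan}. Shi--Sun--Zhang \cite{SSZ} recently carried the large-parameter theory over to the $2$-Hessian operator on uniformly convex domains, by perturbing the Dirichlet solutions. Two questions lie beyond the reach of perturbation. On which domains are the Robin problems solvable for every parameter? Which geometric conclusions survive when the parameter is not large?

For a fixed parameter, Lions--Trudinger--Urbas \cite{LTU} treated the Monge--Amp\`ere equation. Ma--Qiu \cite{MQ} confirmed a conjecture of Trudinger by solving $\sigma_k(D^2u)=f$, $u_\nu+u=g$ on uniformly convex domains, for all smooth $f>0$ and $g$. Qiu--Xia \cite{QX} treated the limiting Neumann problem on the same domains. More general operators and manifolds are considered in \cite{JT,GX}. To our knowledge, the available second derivative estimates for $\sigma_k$ require convexity, or a Robin parameter that dominates the negative curvature of the boundary. The reason is visible in the boundary condition. If $u_\nu+\alpha u=g$ and $\tau$ is a principal direction with curvature $\kappa$, then
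\begin{equation}\label{eq:bad}
 u_{\tau\tau\nu}=-(\alpha+2\kappa)u_{\tau\tau}+\kappa u_{\nu\nu}+O(1),
\end{equation}
and the first term has the wrong sign when $\alpha+2\kappa<0$. We show that this term is harmless in the torsion and eigenvalue problems, but is a real obstruction for general data.

Let $\sigma_k(A)$ be the $k$th elementary symmetric function of the eigenvalues of a symmetric matrix $A$, and put
\[
 \Gamma_k=\{A:\sigma_1(A)>0,\dots,\sigma_k(A)>0\}.
\]
Throughout, $2\le k\le n$, and $\Omega\subset\mathbb R^n$ is a smooth bounded domain with outward unit normal $\nu$ and second fundamental form $\II$. It is \emph{strictly $(k-1)$-convex} if $\II\in\Gamma_{k-1}$ on $\pO$. A function $u\in C^2(\oO)$ is \emph{admissible} if $D^2u\in\Gamma_k$ on $\oO$. Given $\alpha>0$ and a positive $f\in C^\infty(\oO)$, we consider
\begin{equation}\label{eq:R}
 \sigma_k(D^2u)=f\quad\text{in }\Omega,\qquad u_\nu+\alpha u=0\quad\text{on }\pO,
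 \tag{$R_\alpha$}
\end{equation}
which is the torsion problem when $f=1$, and the eigenvalue problem
\begin{equation}\label{eq:E}
 \sigma_k(D^2\varphi)=\lambda(-\varphi)^k\quad\text{in }\Omega,\qquad
 \varphi_\nu+\alpha\varphi=0\quad\text{on }\pO,\qquad \varphi<0\quad\text{on }\oO.
 \tag{$E_\alpha$}
\end{equation}
Our first result is the Robin counterpart of the theorem of \cite{CNS}.

\begin{theorem}[Robin problems for every parameter]\label{thm:robin}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\Omega$ be strictly $(k-1)$-convex and $\alpha>0$. Then \eqref{eq:R} has a unique admissible solution, and \eqref{eq:E} has an admissible eigenpair, unique up to scaling of $\varphi$. Both functions belong to $C^\infty(\oO)$.
\item[(b)] If $\II\notin\overline{\Gamma_{k-1}}$ at some point of $\pO$, then neither problem has an admissible solution once $\alpha$ is large.
\end{enumerate}
\end{theorem}

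For the Neumann problem we obtain a necessary and sufficient condition.

\begin{theorem}[The Neumann problem]\label{thm:neumann}
Let $\Omega$ be strictly $(k-1)$-convex and $g\in C^\infty(\pO)$. There are $\lambda>0$ and an admissible $u\in C^\infty(\oO)$ with
\[
 \sigma_k(D^2u)=\lambda f\quad\text{in }\Omega,\qquad u_\nu=g\quad\text{on }\pO,
\]
if and only if some admissible $\underline u$ satisfies $\underline u_\nu<g$ on $\pO$. This holds in particular when $g>0$. The number $\lambda$ is unique, and $u$ is unique up to a constant.
\end{theorem}

In contrast with \cite{MQ}, the data in a Robin problem cannot be arbitrary.

\begin{theorem}[Nonexistence for general data]\label{thm:counter}
Let $k\ge3$, $n\ge2k-1$ and $\alpha>0$. There are a smooth bounded strictly $(k-1)$-convex domain $\Omega\subset\mathbb R^n$ and a smooth $g\ge0$ such that
\[
 \sigma_k(D^2u)=1\quad\text{in }\Omega,\qquad u_\nu+\alpha u=g\quad\text{on }\pO
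\]
has no admissible solution.
\end{theorem}

Write $\lambda_\alpha(\Omega)$ for the eigenvalue in \eqref{eq:E}. The last result addresses the second question.

\begin{theorem}[Bossel--Daners inequality]\label{thm:BD}
Let $k\in\{2,n\}$, and let $\Omega$ be convex and strictly $(k-1)$-convex. Let $B$ be a ball with the same perimeter as $\Omega$ if $k=2$, and with the same mean width if $k=n$. Then
\[
 \lambda_\alpha(\Omega)\ge\lambda_\alpha(B)\qquad\text{for every }\alpha>0,
\]
with equality only when $\Omega$ is a ball.
\end{theorem}

The existence results rest on one estimate. We weight the largest eigenvalue of the Hessian by $e^{\beta(\underline u-u)}$, where $\underline u_\nu<u_\nu$. For large $\beta$ the normal derivative of the weight outweighs \eqref{eq:bad}, whatever the sign of the curvature. In \eqref{eq:R} and \eqref{eq:E} we have $u_\nu>0$, so a suitable $\underline u$ always exists.

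Several ingredients are borrowed. The gradient bound is a version of the one in \cite{MQ}, and the boundary correction of the Hessian comes from \cite{LTU}. Third derivatives are handled as in Chou--Wang \cite{CW}. Subsolutions as weights are familiar from Guan \cite{Guan}, and the oscillation bound follows \cite{Blo,Sze}. The barrier in Theorem~\ref{thm:counter} is Pogorelov's singular function, used in related counterexamples by Urbas \cite{U1,U2}. Theorem~\ref{thm:BD} adapts the level-set method of \cite{Bos,Dan} to the quermassintegrals of \cite{Tso}. It needs no convexity of the level sets when $k=2$.

Section~\ref{sec:est} contains the a priori estimate, and Section~\ref{sec:exist} constructs the solutions. The two nonexistence statements are proved in Section~\ref{sec:obst}, and Theorem~\ref{thm:BD} in Section~\ref{sec:BD}. The last section records the cases that remain open.

\section{Algebraic identities and a priori estimates}\label{sec:est}

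\subsection{Algebraic and boundary identities}
We write $A[\xi,\eta]=\xi^TA\eta$ and $T_{k-1}(A)=\partial\sigma_k/\partial A$, with $T_{-1}=0$. The following facts are standard; see \cite{CNS,Wang}. The cone $\Gamma_k$ is convex. Adding a positive semidefinite matrix preserves $\Gamma_k$ and does not decrease $\sigma_k$. If $A\in\Gamma_k$, $|e|=1$, and $A'$ is the restriction of $A$ to $e^\perp$, then $A'\in\Gamma_{k-1}$ and
\begin{equation}\label{eq:rank1}
 T_{k-1}(A)[e,e]=\sigma_{k-1}(A')>0,\qquad
 \sigma_k(A+t\,e\otimes e)=\sigma_k(A)+t\,T_{k-1}(A)[e,e].
\end{equation}
Moreover $\tr T_{k-1}(A)=(n-k+1)\sigma_{k-1}(A)$.

With $\nabla$ the connection of $\pO$, and $\tau$ tangential,
\begin{equation}\label{eq:bdry}
 D^2u|_{T\pO}=\nabla^2u+u_\nu\II,\qquad
 D^2u[\tau,\nu]=\partial_\tau(u_\nu)-\II[\tau,\nabla u].
\end{equation}
On a strictly $(k-1)$-convex domain we fix an admissible $\rho\in C^\infty(\oO)$ with $\rho<0$ in $\Omega$ and $\rho=0$, $\rho_\nu>0$ on $\pO$. It exists by \cite{CNS}.

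The function $F=\sigma_k^{1/k}$ is concave and homogeneous of degree one on $\Gamma_k$. Denote its derivatives at $A$ by $F^{ij}$ and $F^{ij,rs}$, and put $\cF=\sum F^{ii}\ge F(I)$. We have $F^{ij}B_{ij}\ge0$ for $B\in\Gamma_k$. Hence every admissible $w$ satisfies $F^{ij}w_{ij}\ge\theta\cF$ with some $\theta=\theta(w)>0$.

If $A$ is diagonal with entries $\mu_1\ge\dots\ge\mu_n$, then $0<F^{11}\le\dots\le F^{nn}$ and $\mu_n\ge-(n-1)\mu_1$. Euler's identity gives
\begin{equation}\label{eq:abs}
 \sum F^{ii}|\mu_i|\le F(A)+2\max\{0,-\mu_n\}\cF.
\end{equation}
The second derivative formula for functions of eigenvalues gives, for symmetric $Y$,
\begin{equation}\label{eq:conc}
 -F^{ij,rs}Y_{ij}Y_{rs}\ge2\sum_{\mu_j>\mu_i}\frac{F^{ii}-F^{jj}}{\mu_j-\mu_i}Y_{ij}^2,
\end{equation}
where all summands are nonnegative.

\begin{lemma}[Ellipticity]\label{lem:alg}
Let $A\in\Gamma_k$.
\begin{enumerate}
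\item[(a)] If $|e|=1$ and $A[e,e]\le0$, then $F^{ij}e_ie_j\ge\cF/n$.
\item[(b)] If $\mu_n\le-\varepsilon\mu_1$, then $(F^{ij})\ge c_\varepsilon\cF I$, where $c_\varepsilon=c(n,k,\varepsilon)>0$.
\item[(c)] If $F(A)$ stays in a compact subset of $(0,\infty)$ and $\mu_1\to\infty$, then $\cF\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $b$ be the mixed block of $A$. Then
\[
 \sigma_{k-1}(A)=\sigma_{k-1}(A')+A[e,e]\sigma_{k-2}(A')-T_{k-3}(A')[b,b]\le\sigma_{k-1}(A'),
\]
and \eqref{eq:rank1} applies.

Suppose (b) fails; then $k<n$. Normalize $\mu_1=1$ and pass to a limit. This gives $\mu\in\overline{\Gamma_k}$ with $\mu_n\le-\varepsilon$, such that $\mu'=(\mu_2,\dots,\mu_n)\in\overline{\Gamma_{k-1}}$ and $\sigma_{k-1}(\mu')=0$. Then $\sigma_k(\mu')=\sigma_k(\mu)\ge0$, so $\sigma_k(\mu')=0$ by Maclaurin's inequality. The real-rooted polynomial $\prod_{i\ge2}(t+\mu_i)$ thus has two consecutive zero coefficients. A multiple root of the derivative of a real-rooted polynomial is a root of the polynomial, so $\sigma_j(\mu')=0$ for all $j\ge k-1$. All coefficients are now nonnegative, which contradicts $\mu_n<0$.

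Part (c) follows from $\sigma_1\ge\mu_1$ and the Newton--Maclaurin inequality $\sigma_{k-1}^{k-1}\ge c\,\sigma_1\sigma_k^{k-2}$.
\end{proof}

\subsection{A global second derivative estimate}

\begin{theorem}[Estimate from a strict subsolution]\label{thm:est}
Let $\Omega$ be strictly $(k-1)$-convex, and let $u\in C^\infty(\oO)$ be an admissible solution of
\begin{equation}\label{eq:gen}
 F(D^2u)=\psi(x,u)\quad\text{in }\Omega,\qquad u_\nu=g-au\quad\text{on }\pO,
\end{equation}
where $\psi>0$, $a$ and $g$ are smooth. Suppose that $\underline u$ is admissible and $\underline u_\nu\le u_\nu-\delta$ on $\pO$, with $\delta>0$. Then $\|u\|_{C^2(\oO)}\le C$. The constant depends only on $k,\Omega,\delta,\underline u,\sup|u|$, the $C^3$ norms of $a$ and $g$, and $\inf\psi$ and $\|\psi\|_{C^2}$ on $\oO\times[\min u,\max u]$.
\end{theorem}

\begin{proof}
Extend $\nu$, $a$ and $g$ smoothly to $\oO$, and set
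\[
 L=F^{ij}\partial_{ij},\qquad p=Du-(g-au)\nu.
\]
Since $Lu=\psi$ and $Lu_l=\psi_{x_l}+\psi_uu_l$,
\begin{equation}\label{eq:p}
 |p-Du|\le C,\qquad |Dp-D^2u|\le C(1+|p|),\qquad |Lp|\le C(1+|p|)\cF.
\end{equation}
On $\pO$ the field $p$ is tangential, so \eqref{eq:bdry} gives
\begin{equation}\label{eq:pnu}
 |p\cdot p_\nu|\le C|p|(1+|p|)\qquad\text{on }\pO.
\end{equation}

\step{Step 1: the gradient.}
Let $h(u)=-\frac12\log(1+\sup|u|-u)$. Then $c\le h'\le\frac12$ and $h''=2h'^2$. Consider a maximum point of
\[
 \log|p|+h(u)-K\rho,
\]
and suppose that $|p|$ is large there. By \eqref{eq:pnu}, a fixed large $K$ makes the outward derivative negative. So the point is interior, and
\[
 D\log|p|=-h'Du+KD\rho.
\]
Taking the product with $e=p/|p|$ yields $u_{ee}=-h'|p|^2+O(|p|)<0$. Lemma~\ref{lem:alg}(a) now gives $F^{ij}u_iu_j\ge(c|p|^2-C)\cF$. By \eqref{eq:p} and the Cauchy--Schwarz inequality,
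\[
 L\log|p|\ge-F^{ij}(\log|p|)_i(\log|p|)_j-C\cF\ge-\tfrac32h'^2F^{ij}u_iu_j-C\cF.
\]
Therefore $0\ge\frac12h'^2F^{ij}u_iu_j-C\cF$, which bounds $|p|$. Hence $|Du|\le C$.

\step{Step 2: the double normal derivative.}
Let $M=\max_{\oO}\mu_1(D^2u)$. We claim that for every $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:nn}
 u_{\nu\nu}\le C\varepsilon M+C_\varepsilon\qquad\text{on }\pO.
\end{equation}
The function $G=p\cdot\nu$ is bounded, vanishes on $\pO$, and satisfies
\[
 LG\le C\Bigl(\cF+\sum F^{ii}|\mu_i|\Bigr).
\]
Choose $N\ge1$, depending on $\varepsilon$, so that $Nc_\varepsilon\ge1/\varepsilon$ and $|D\rho|\ge c$ on the collar $\{\rho\ge-1/N\}$. There put
\[
 Z=\frac AN(e^{N\rho}-1),\qquad A=C_1(\varepsilon M+N).
\]
Then $LZ\ge e^{-1}A(\theta\cF+NF^{ij}\rho_i\rho_j)$.

Where $\mu_n\ge-\varepsilon M$, inequality \eqref{eq:abs} gives $LG\le C(1+\varepsilon M)\cF$. Elsewhere $LG\le C(1+M)\cF$, while Lemma~\ref{lem:alg}(b) gives $NF^{ij}\rho_i\rho_j\ge c\cF/\varepsilon$. Thus a large $C_1$, independent of $\varepsilon$, ensures that $LZ>LG$ in the collar and that $Z\le G$ on $\{\rho=-1/N\}$. The maximum principle gives $Z\le G$ in the collar, so $G_\nu\le A\rho_\nu$ on $\pO$. Since $G_\nu=u_{\nu\nu}+O(1)$, this proves \eqref{eq:nn}.

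\step{Step 3: the weighted maximum is not on the boundary.}
Set $b_i=(g-au)_i-u_l\partial_i\nu_l$ and $b'=b-(b\cdot\nu)\nu$, and define
\[
 B=\nu\otimes b'+b'\otimes\nu,\qquad W=D^2u-B.
\]
Tangential differentiation of the boundary condition shows that $W\nu=u_{\nu\nu}\nu$ on $\pO$. The matrix $B$ is affine in $(u,Du)$ with smooth coefficients. Hence
\begin{equation}\label{eq:B}
 |B|\le C,\qquad |DB|\le C(1+\mu_1),\qquad |LB|\le C(1+\mu_1)\cF.
\end{equation}
For $0<\gamma\le1\le\beta$, put
\[
 \phi=\beta(\underline u-u)+\tfrac\gamma2|p|^2.
\]
Below, $c$ and $C$ do not depend on $\beta$ or $\gamma$. Let $e^\phi W[\xi,\xi]$ attain its maximum over $\oO\times\mathbb S^{n-1}$ at $(x_0,\xi)$. Then $w=W(x_0)[\xi,\xi]$ is the largest eigenvalue of $W(x_0)$, and $|w-\mu_1(x_0)|\le C$. Also $M\le C_\beta(1+|w|)$. It suffices to bound $w$, so we assume that $w$ is large in terms of $\beta$ and $\gamma$.

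Suppose $x_0\in\pO$. Choosing $\varepsilon$ in \eqref{eq:nn} in terms of $C_\beta$ gives $u_{\nu\nu}(x_0)<w$. Thus $\xi$ is tangential. Differentiating the boundary condition twice along $\pO$ gives $|u_{\xi\xi\nu}|\le Cw$. By \eqref{eq:pnu} and \eqref{eq:B},
\[
 0\le\partial_\nu\bigl(\log W[\xi,\xi]+\phi\bigr)\le C-\beta\delta.
\]
This is impossible for large $\beta$.

\step{Step 4: the interior maximum.}
Choose coordinates in which $D^2u(x_0)$ is diagonal. Write
\[
 W_i=\partial_iW,\qquad P=I-\xi\otimes\xi,\qquad Y=(u_{ij\xi}).
\]
By \eqref{eq:B}, $W_i\xi=Ye_i+O(w)$. Let
\[
 \zeta(x)=\xi+\sum_i(x-x_0)_i\,\frac{PW_i(x_0)\xi}{(n+1)w},\qquad
 \widetilde w=\frac{W[\zeta,\zeta]}{|\zeta|^2}.
\]
Then $\log\widetilde w+\phi$ has a local maximum at $x_0$. Since $W\xi=w\xi$ and $W\ge-nwI$ there,
\[
 \widetilde w_i=W_i[\xi,\xi]=-w\phi_i,\qquad
 \widetilde w_{ii}\ge\partial_{ii}W[\xi,\xi]+\frac{2|PW_i\xi|^2}{(n+1)w}.
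\]
Differentiating the equation twice gives $Lu_{\xi\xi}\ge-F^{ij,rs}Y_{ij}Y_{rs}-Cw$. From \eqref{eq:p},
\[
 L\phi\ge\frac\gamma2\sum F^{ii}\mu_i^2+(\beta\theta-C)\cF-C\beta,\qquad
 \phi_i^2\le C(\beta^2+\gamma^2\mu_i^2).
\]
Combining these facts with \eqref{eq:B}, we obtain
\begin{equation}\label{eq:main}
 0\ge\mathcal T+\frac\gamma2\sum F^{ii}\mu_i^2+(\beta\theta-C)\cF-C\beta,
\end{equation}
where
\[
 \mathcal T=-\frac1wF^{ij,rs}Y_{ij}Y_{rs}+\frac c{w^2}\sum F^{ii}|PYe_i|^2-\sum F^{ii}\phi_i^2.
\]
We claim that
\begin{equation}\label{eq:T}
 \mathcal T\ge-C\Bigl(\gamma^2+\frac{\beta^2}{\mu_1^2}\Bigr)\sum F^{ii}\mu_i^2-C\cF.
\end{equation}

If $\mu_n<-\mu_1/4$, then $\mu_1^2\cF\le16nF^{nn}\mu_n^2$. The claim follows after dropping the first two terms of $\mathcal T$, which are nonnegative.

Now suppose $\mu_n\ge-\mu_1/4$. Let $J=\{j:\mu_j\ge\mu_1/2\}$ and $F_*=\max_{j\in J}F^{jj}$. Then
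\[
 F_*\mu_1^2\le4\sum F^{ii}\mu_i^2,\qquad F^{ii}\ge F_*\quad(i\notin J).
\]
Let $\xi^J$ be the projection of $\xi$ onto the span of the $e_j$, $j\in J$. The identity $(w-\mu_i)\xi_i=-(B\xi)_i$ shows that $|\xi-\xi^J|\le C/w$. Decomposing $Ye_i$ along $\xi$ and $\xi^\perp$ gives
\[
 Ye_i\cdot\xi^J=(Ye_i\cdot\xi)|\xi^J|^2+PYe_i\cdot(\xi^J-\xi).
\]
Since $Ye_i\cdot\xi=-w\phi_i+O(w)$, it follows for large $w$ that
\[
 \sum_{j\in J}Y_{ij}^2\ge\frac34w^2\phi_i^2-Cw^2-\frac C{w^2}|PYe_i|^2.
\]
For $i\notin J$ and $j\in J$ we have $0<\mu_j-\mu_i\le\frac32w$. Hence \eqref{eq:conc} yields
\[
 -\frac1wF^{ij,rs}Y_{ij}Y_{rs}\ge\sum_{i\notin J}(F^{ii}-F_*)\phi_i^2-C\cF-\frac C{w^4}\sum F^{ii}|PYe_i|^2.
\]
Thus $\mathcal T\ge-F_*|D\phi|^2-C\cF$, which again gives \eqref{eq:T}.

Insert \eqref{eq:T} into \eqref{eq:main}. Fix $\gamma$ small, and then fix $\beta$ so large that Step~3 applies and $\beta\theta\ge C+1$. For large $\mu_1$ we obtain $\cF\le C\beta$. Lemma~\ref{lem:alg}(c) then bounds $\mu_1(x_0)$, and hence $w$.
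\end{proof}

\begin{remark}[Higher derivatives]\label{rem:higher}
Under the hypotheses of Theorem~\ref{thm:est}, $D^2u$ stays in a fixed compact subset of $\Gamma_k$. The problem is then concave, uniformly elliptic and oblique. The global $C^{2,\eta}$ estimate of Lieberman--Trudinger \cite{LT} and Schauder theory bound all derivatives of $u$.
\end{remark}

\section{Solutions for every Robin parameter}\label{sec:exist}

In this section $\Omega$ is strictly $(k-1)$-convex.

\subsection{The Neumann and eigenvalue problems}
We treat the two problems together. For $s\in\{0,1\}$, put $\mathcal H_s[v]=D^2v-s\,Dv\otimes Dv$ and consider
\begin{equation}\label{eq:Ns}
 \sigma_k(\mathcal H_s[v])=\lambda f,\qquad \mathcal H_s[v]\in\Gamma_k,\qquad
 v_\nu=g,\qquad \int_\Omega v=0.
\end{equation}
For $s=0$ this is the Neumann problem. For $s=1$, $f=1$ and $g=\alpha$ it is \eqref{eq:E}, with $\varphi=-e^{-v}$.

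\begin{lemma}[Oscillation bound]\label{lem:osc}
Suppose that $\underline v\in C^2(\oO)$ and $\delta>0$ satisfy
\begin{equation}\label{eq:S}
 A_0:=D^2\underline v-s(|D\underline v|+\delta)^2I\in\Gamma_k\ \text{ on }\oO,
 \qquad \underline v_\nu+2\delta\le g\ \text{ on }\pO.
\end{equation}
Then every solution of \eqref{eq:Ns} satisfies $c\le\lambda\le C$ and $|v|\le C$. The constants depend only on $k,\Omega,\underline v,\delta,\sup|g|$ and the positive bounds for $f$.
\end{lemma}
\begin{proof}
If $K\rho_\nu>g$, then $v-K\rho$ has an interior maximum. There $\mathcal H_s[v]\le KD^2\rho$, so $\lambda\le C$.

Since $\Delta v>0$ and $v_\nu$ is bounded, the representation by the Neumann function, which is bounded below, gives $v\le C$. As $v$ has mean zero, $\int|v|\le C$.

For $|q|\le\delta$, the function $v-\underline v-q\cdot x$ has positive outward derivative, so its minimum is interior. Let $S$ be the set of all these minimum points. On $S$ we have
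\[
 v\le\min v+C,\qquad D^2v\ge D^2\underline v,\qquad \mathcal H_s[v]\ge A_0.
\]
Let $t$ be the largest eigenvalue of $\mathcal H_s[v]-A_0$, with unit eigenvector $e$. By \eqref{eq:rank1},
\[
 \lambda f\ge\sigma_k(A_0)+t\,T_{k-1}(A_0)[e,e].
\]
Hence $\lambda\ge c$, and $0\le D^2(v-\underline v)\le CI$ on $S$. The map $D(v-\underline v)$ takes $S$ onto a set containing $B_\delta$, so the area formula gives $|S|\ge c$. Together with $\int_S|v|\le C$, this yields $\min v\ge-C$.
\end{proof}

\begin{proposition}[Existence and uniqueness]\label{prop:Ns}
Problem \eqref{eq:Ns} has a unique solution $(\lambda,v)$, and $v\in C^\infty(\oO)$, in each of the following cases:
\begin{enumerate}
\item[(a)] $s=0$, and $\underline u_\nu<g$ for some admissible $\underline u$;
\item[(b)] $s=1$ and $g>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the continuity method.

\step{The path.}
In case (a), let $\underline v$ be a smooth function close to $\underline u$ in $C^2$. In case (b), let $\underline v=\varepsilon\rho$. Put $v_0=\underline v+\varepsilon\rho$. For small $\varepsilon$ we have $\mathcal H_s[v_0]\in\Gamma_k$. Define
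\[
 f_t=(1-t)\sigma_k(\mathcal H_s[v_0])+tf,\qquad g_t=(1-t)(v_0)_\nu+tg.
\]
With $\varepsilon$ and then $\delta$ small, \eqref{eq:S} holds for all $g_t$, $0\le t\le1$. In case (b) we also have $g_t\ge c>0$. At $t=0$ a solution is given by $\lambda=1$ and $v_0$ minus its mean.

\step{Openness and uniqueness.}
The linearization has the form
\[
 (z,\ell)\longmapsto\Bigl(a^{ij}z_{ij}+b^iz_i-\ell f_t,\ z_\nu,\ \int_\Omega z\Bigr),\qquad (a^{ij})>0.
\]
It is Fredholm of index zero between the usual H\"older spaces. If $(z,\ell)$ is in its kernel, then $z$ is a subsolution or a supersolution with zero Neumann data. The strong maximum principle and Hopf's lemma show that $z$ is constant, so $z=0$ and $\ell=0$. The implicit function theorem gives openness.

The same argument applies to the difference of two solutions. Indeed, along the segment joining them, $\mathcal H_s$ is a convex combination of its endpoint values plus a positive semidefinite matrix, so it stays in $\Gamma_k$; compare \cite{SSZ}.

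\step{Closedness.}
Lemma~\ref{lem:osc} bounds $\lambda$, $1/\lambda$ and $v$ uniformly in $t$. In case (a), Theorem~\ref{thm:est} applies to $v$, with subsolution $\underline v$. In case (b), the function $u=-e^{-v}$ satisfies $c\le-u\le C$ and
\[
 F(D^2u)=(\lambda f_t)^{1/k}(-u),\qquad u_\nu=-g_tu\ge c.
\]
Theorem~\ref{thm:est} applies to $u$, with a small multiple of $\rho$ as subsolution. Remark~\ref{rem:higher} gives closedness in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neumann}]
Sufficiency and uniqueness are Proposition~\ref{prop:Ns}(a). If $u$ is a solution, then $\underline u=u-\varepsilon\rho$ is admissible for small $\varepsilon$, and $\underline u_\nu<g$. If $g>0$, take $\underline u=\varepsilon\rho$.
\end{proof}

\subsection{The torsion problem}

\begin{proof}[Proof of Theorem~\ref{thm:robin}(a)]
The assertions about \eqref{eq:E} follow from Proposition~\ref{prop:Ns}(b). For \eqref{eq:R}, consider
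\begin{gather*}
 \sigma_k(D^2u)=f_t,\qquad u_\nu+a_tu=0,\\
 f_t=(1-t)\sigma_k(D^2\rho)+tf,\qquad a_t=(1-t)\rho_\nu+t\alpha.
\end{gather*}
At $t=0$ the solution is $\rho-1$. Since $a_t>0$, the maximum principle gives uniqueness and the invertibility of the linearization.

For large $K$ the function $K(\rho-K)$ is a subsolution, so $u\ge-C$. Maclaurin's inequality gives $\Delta u\ge c_0>0$. Let $z$ solve $\Delta z=c_0$, $z_\nu+(\max a_t)z=0$, where the maximum is over $x$ and $t$. Then $z<0$ on $\oO$ and $z_\nu+a_tz\ge0$, so $u\le z$. Consequently $u_\nu=-a_tu\ge c>0$. Theorem~\ref{thm:est}, with a small multiple of $\rho$ as subsolution, and Remark~\ref{rem:higher} complete the continuity argument.
\end{proof}

\section{Obstructions to classical solvability}\label{sec:obst}

\subsection{Necessity of the boundary condition on the curvature}

\begin{proof}[Proof of Theorem~\ref{thm:robin}(b)]
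An admissible solution of \eqref{eq:R} is negative on $\oO$, by Hopf's lemma. It therefore suffices to show that, for large $\alpha$, no negative admissible $u$ satisfies $u_\nu+\alpha u=0$.

Suppose $\II_{x_0}\notin\overline{\Gamma_{k-1}}$. By separation, there is a symmetric matrix $Q$ with $\tr(QA)\ge0$ for all $A\in\Gamma_{k-1}$ and $\tr(Q\II_{x_0})<0$. The first property implies $Q\ge0$. Adding a small multiple of $I$, we may assume $Q>0$. Extend $Q$ with constant entries in a local orthonormal frame of $\pO$. Then $\tr(Q\II)\le-c$ on a small geodesic ball of radius $r$ about $x_0$.

On this ball let $\eta=r^2-\operatorname{dist}(\cdot,x_0)^2$. The function $-u/\eta^2$ has an interior minimum $m>0$, where $\nabla^2u\le-m\nabla^2(\eta^2)$. At that point \eqref{eq:bdry} gives
\[
 0\le\tr\bigl(Q\,D^2u|_{T\pO}\bigr)\le m\bigl(C\eta-c|\nabla\eta|^2-c\alpha\eta^2\bigr).
\]
Since $|\nabla\eta|^2=4(r^2-\eta)$, the right-hand side is negative for large $\alpha$.
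\end{proof}

\subsection{A domain with a neck}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Write $x=(y,z)\in\mathbb R^{k-1}\times\mathbb R^{n-k+1}$, and note that $n-k+1\ge k$.

\step{The domain.}
For small $\varepsilon>0$, set
\[
 K=\varepsilon^{-3/2},\qquad h(y)=(1-|y|^2)(1+K|y|^2),\qquad
 \Omega=\{|z|^2<\varepsilon^2h(y)\}.
\]
This is a smooth bounded domain contained in $\{|y|<1,\ |z|<1/4\}$. On $\oO$, the Hessian of $|z|^2-\varepsilon^2h$ differs by $O(\varepsilon^{1/2})$ from $\operatorname{diag}(0,2I_{n-k+1})\in\Gamma_k$. Hence $\Omega$ is strictly $(k-1)$-convex.

\step{The barrier.}
Let $q=2-2/k\in(1,2)$ and $w=|y|^q(1+|z|^2)\in C^1(\oO)$. For $y\ne0$, the block $D_y^2w$ is positive definite, with determinant at least $q^{k-1}(q-1)|y|^{(k-1)(q-2)}$. Its Schur complement in $D^2w$ is
\[
 |y|^q\Bigl(2I-\frac{4q}{q-1}\,\frac{z\otimes z}{1+|z|^2}\Bigr)\ge|y|^qI,
\]
because $q/(q-1)\le4$ and $|z|\le1/4$. Thus $D^2w>0$, and $\sigma_k(D^2w)$ is at least the principal minor in the variables $(y,z_1)$. Since $(k-1)(q-2)+q=0$, this minor is at least $q^{k-1}(q-1)$. Fix $A>0$ with $\sigma_k(AD^2w)>1$ for $y\ne0$.

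As $y\to0$ along $\pO$,
\[
 |y|^{-q}(w_\nu+\alpha w)\longrightarrow
 2\varepsilon+(1+\varepsilon^2)\bigl(\alpha-q\varepsilon(K-1)\bigr).
\]
The limit is negative for small $\varepsilon$, since $\varepsilon K\to\infty$. We can therefore choose a smooth $g\ge0$ that vanishes near $\{y=0\}$ and satisfies $g\ge A(w_\nu+\alpha w)$ on $\pO$.

\step{The contradiction.}
Suppose $u$ is an admissible solution. Its restriction to the disc $\Omega\cap\{y=0\}$ is subharmonic, because the disc has codimension $k-1$. On the boundary of the disc, $\nu=(0,z/|z|)$ and $u_\nu+\alpha u=0$. Hence $u\le0$ on the disc, and $m=\max_{\oO}(Aw-u)\ge0$.

If $m=0$, the maximum is attained at the origin. If $m>0$, it is not attained on $\pO$, where $(Aw-u)_\nu\le-\alpha(Aw-u)$. In both cases it is attained at an interior point $x_0$. If $y(x_0)\ne0$, then $D^2u\ge AD^2w$ at $x_0$, and so $\sigma_k(D^2u)>1$. If $y(x_0)=0$, then $u-u(x_0)\ge A|y|^q$ with $q<2$, which is impossible for a $C^2$ function.
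\end{proof}

\section{From level sets to the isoperimetric inequality}\label{sec:BD}

Let $(\lambda,\varphi)$ solve \eqref{eq:E} and put $v=-\log(-\varphi)$. Then $D^2v\in\Gamma_k$, and \eqref{eq:rank1} gives
\begin{equation}\label{eq:v}
 \sigma_k(D^2v)=\lambda+T_{k-1}(D^2v)[Dv,Dv],\qquad v_\nu=\alpha.
\end{equation}
Where $Dv\ne0$, the last term of the equation equals $|Dv|^{k+1}\sigma_{k-1}(\II)$, with $\II$ the second fundamental form of the level set. Let $\omega_n=|B_1|$, let $R$ be the radius of $B$, and set
\begin{gather*}
 t_0=\min v,\qquad U_t=\{x\in\Omega:v(x)<t\},\qquad V(t)=|U_t|/\omega_n,\\
 N=\tbinom{n-1}{k-1}n\omega_n,\qquad
 \Lambda=\lambda\big/\tbinom nk,\qquad \Lambda_*=\lambda_\alpha(B)\big/\tbinom nk.
\end{gather*}

\subsection{The ball}
By uniqueness, the solution of \eqref{eq:v} on $B$ is radial. Its radial derivative $b$ is positive on $(0,R]$, with $b(0)=0$, $b'(0)>0$ and $b(R)=\alpha$. It satisfies
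\[
 b'=b^2+\frac{n\Lambda_*}k\Bigl(\frac rb\Bigr)^{k-1}-\frac{n-k}k\,\frac br.
\]
Differentiation shows that $b''>0$ at any zero of $b'$. So $b'$ has no first zero, and $b\le\alpha$. Integrating the equation gives
\begin{equation}\label{eq:radial}
 b(r)^kr^{n-k}=\Lambda_*r^n+I(r),\qquad I(r)=k\int_0^rb(s)^{k+1}s^{n-k}\,ds.
\end{equation}

\subsection{A comparison lemma}

\begin{lemma}[Level-set comparison]\label{lem:bossel}
Let $r:(t_0,\infty)\to(0,R]$ be nondecreasing, with $r=R$ for $t>\max v$. For almost every $t$, let $\Sigma_t$ be a part of $\{v=t,\ Dv\ne0\}$ and let $e_t\ge0$. Put $dm_t=N^{-1}\sigma_{k-1}(\II)\,dS$ on $\Sigma_t$, and suppose that $A(t)=\int|Dv|^k\,dm_t$ is integrable. Assume that, for almost every $t$,
\begin{gather}
 V\le r^n,\qquad m_t(\Sigma_t)+e_t\ge r^{n-k},\qquad
 r^{n-k}r'\ge\int|Dv|^{-1}\,dm_t,\label{eq:geo}\\
 A(t)+\alpha^ke_t\le\Lambda V(t)+k\int_{t_0}^tA.\label{eq:flux}
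\end{gather}
If $\Lambda\le\Lambda_*$, then $\Lambda=\Lambda_*$ and $|\Omega|=|B|$.
\end{lemma}
\begin{proof}
Write $b=b(r(t))$, and put
\[
 D(t)=k\int_{t_0}^tA-I(r(t)),\qquad E(t)=\Lambda_*r^n-\Lambda V\ge0.
\]
Since $b\le\alpha$, relations \eqref{eq:radial}--\eqref{eq:flux} give
\begin{equation}\label{eq:DE}
 A-b^km_t(\Sigma_t)\le A+\alpha^ke_t-b^kr^{n-k}\le D-E.
\end{equation}
The arithmetic--geometric mean inequality gives $(k+1)b^k\le|Dv|^k+kb^{k+1}|Dv|^{-1}$. Hence, almost everywhere,
\[
 D'\le kA-kb^{k+1}\int|Dv|^{-1}\,dm_t\le(k+1)\bigl(A-b^km_t(\Sigma_t)\bigr)\le(k+1)D.
\]
The singular part of the derivative of $D$ is nonpositive, and $D(t_0+)\le0$. So $D\le0$ by Gronwall's inequality. For $t>\max v$ the left-hand side of \eqref{eq:DE} vanishes, and therefore $E=0$. This says $\Lambda_*|B|=\Lambda|\Omega|$. Since $|\Omega|\le|B|$, the conclusion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BD}}
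It suffices to verify \eqref{eq:geo} and \eqref{eq:flux}. Indeed, $|\Omega|=|B|$ is the equality case of the isoperimetric inequality when $k=2$, and of Urysohn's inequality when $k=n$. In either case it forces $\Omega$ to be a ball.

\step{Step 1: the flux for $k=2<n$.}
Let $t$ be a regular value of $v$ and of $v|_{\pO}$; almost every $t$ is such a value. The boundary of $U_t$ consists of
\[
 \Sigma_t=\Omega\cap\{v=t\},\qquad S_t=\pO\cap\{v<t\},\qquad \gamma_t=\pO\cap\{v=t\}.
\]
The two faces have positive mean curvature $H$. They meet along the convex edge $\gamma_t$, where their normals make the angle $\vartheta=\arctan(|\nabla v|/\alpha)$. Put
\[
 e_t=\frac1N\Bigl(\int_{S_t}H+\int_{\gamma_t}\vartheta\Bigr).
\]
We integrate $2\sigma_2(D^2v)=\operatorname{div}(T_1(D^2v)Dv)$ over $U_t$. The flux density on $\Sigma_t$ is $H|Dv|^2$. On $S_t$, by \eqref{eq:bdry} and convexity, it is
\begin{equation}\label{eq:reilly}
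 \alpha\Delta_{\pO}v+\alpha^2H+\II[\nabla v,\nabla v]\ge\alpha\Delta_{\pO}v+\alpha^2H.
\end{equation}
This is the boundary term of Reilly's formula, as in \cite{QX}. Moreover,
\[
 \int_{S_t}\Delta_{\pO}v=\int_{\gamma_t}|\nabla v|\ge\alpha\int_{\gamma_t}\vartheta.
\]
Hence $\frac2N\int_{U_t}\sigma_2(D^2v)\ge A(t)+\alpha^2e_t$. By \eqref{eq:v} and the coarea formula, the left-hand side equals $\Lambda V+2\int_{t_0}^tA$. This proves \eqref{eq:flux}.

\step{Step 2: the geometric inequalities for $k=2<n$.}
Let $\mathcal P$ denote perimeter. The field $X_\varepsilon=Dv/\sqrt{\varepsilon+|Dv|^2}$ satisfies $|X_\varepsilon|\le1$ and
\[
 \operatorname{div}X_\varepsilon=\frac{\varepsilon\Delta v+T_1(D^2v)[Dv,Dv]}{(\varepsilon+|Dv|^2)^{3/2}}\ge0.
\]
Let $G$ have finite perimeter, with $U_t\subset G\subset\Omega$. Subtract the divergence formulas on $G$ and $U_t$; the contributions of $S_t$ cancel. Letting $\varepsilon\to0$ and using Fatou's lemma gives
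\begin{equation}\label{eq:calib}
 \mathcal P(G)-\mathcal P(U_t)\ge\int_{(G\setminus U_t)\cap\{Dv\ne0\}}H\,dx\ge0,
\end{equation}
where $H$ is the mean curvature of the level sets of $v$. Intersection with the convex set $\Omega$ does not increase perimeter. Thus $\mathcal P(G)\ge\mathcal P(U_t)$ for every bounded $G\supset U_t$.

Define $r(t)$ by $\mathcal P(U_t)=n\omega_nr^{n-1}$ at regular values. By \eqref{eq:calib}, $r$ is nondecreasing, and we extend it monotonically. The same inequality and the coarea formula give the third part of \eqref{eq:geo}. The first part is the isoperimetric inequality.

For the second part we use the extended Minkowski inequality of Agostiniani--Fogagnolo--Mazzieri \cite[Theorem~1.1]{AFM}. It states that every bounded open $G\subset\mathbb R^n$, $n\ge3$, with smooth boundary satisfies
\[
 \int_{\partial G}|H|\ge(n-1)(n\omega_n)^{1/(n-1)}\,\mathcal P(G^*)^{(n-2)/(n-1)},
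\]
where $G^*\supset G$ is its strictly outward minimizing hull. If $G\supset U_t$, the right-hand side is at least $Nr^{n-2}$.

For small $\varepsilon$, the outer parallel set of $U_t$ at distance $\varepsilon$ has $C^{1,1}$ boundary. This boundary consists of parallel copies of the two faces and a tube sector of angle $\vartheta$ about $\gamma_t$, on which $H=\varepsilon^{-1}+O(1)$. Its integral of $|H|$ therefore tends to $N(m_t(\Sigma_t)+e_t)$. Approximating this boundary by smooth ones in $C^1\cap W^{2,1}$ completes the proof of \eqref{eq:geo}.

\step{Step 3: the case $k=n$.}
Now $D^2v>0$, so every $U_t$ is convex. Let $h_t$ be its support function and $r(t)$ the mean of $h_t$ over $\mathbb S^{n-1}$. Urysohn's inequality gives $V\le r^n$.

For $|q|<\alpha$, the minimum of $v-q\cdot x$ is interior. Hence $Dv$ maps $\Omega'=\{x\in\Omega:|Dv|<\alpha\}$ diffeomorphically onto $B_\alpha$. Let $x(q)$ be the inverse map. For $|\theta|=1$ and $0<s<\alpha$,
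\[
 \frac d{ds}v(x(s\theta))=s\,(D^2v)^{-1}[\theta,\theta]>0.
\]
It follows that
\[
 Dv(U_t\cap\Omega')=\{s\theta:0\le s<s_t(\theta)\},\qquad 0<s_t(\theta)\le\alpha.
\]
Put $\Sigma_t=\Omega'\cap\{v=t\}$ and $\Theta_t=\{\theta:s_t(\theta)<\alpha\}$. The Gauss map takes $\Sigma_t$ bijectively onto $\Theta_t$. It carries $m_t$ to normalized spherical measure and $|Dv|$ to $s_t$. With $e_t=1-m_t(\Sigma_t)$, the second part of \eqref{eq:geo} is an equality.

For $\theta\in\Theta_t$, the support point of $U_t$ is the interior point $x(s_t(\theta)\theta)$, so $\partial_th_t(\theta)=1/s_t(\theta)$. In every direction $h_t$ is nondecreasing in $t$. Fatou's lemma gives the third part of \eqref{eq:geo}.

Finally, polar coordinates, \eqref{eq:v} and the coarea formula give
\[
 A(t)+\alpha^ne_t=\frac1{\omega_n}\int_{U_t\cap\Omega'}\det D^2v\le\Lambda V(t)+n\int_{t_0}^tA.
\]
This is \eqref{eq:flux}. \qed

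\section{Consequences and remarks}

\begin{remark}[The large-parameter solutions]
The invertibility of the linearizations in Section~\ref{sec:exist} shows that the solutions in Theorem~\ref{thm:robin}(a), suitably normalized, depend smoothly on $\alpha\in(0,\infty)$. By uniqueness, on smooth domains they continue to all positive parameters the solutions constructed in \cite{SSZ} for $k=2$ and large $\alpha$. No hypothesis on the Dirichlet eigenfunction is used. We make no concavity assertion for small $\alpha$.
\end{remark}

\begin{remark}[General Robin data]
Theorem~\ref{thm:counter} needs $k\ge3$, so that the barrier has exponent greater than one. It needs $n\ge2k-1$, so that the boundary can have $k-1$ negative principal curvatures. We do not know whether all smooth Robin data are allowed on strictly $(k-1)$-convex domains when $k=2<n$, or when $k<n<2k-1$.
\end{remark}

\begin{remark}[Intermediate operators]
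We have not proved Theorem~\ref{thm:BD} for $3\le k\le n-1$. In that range the term $\II[\nabla v,\nabla v]$ in \eqref{eq:reilly} becomes
\[
 T_{k-2}\bigl(D^2v|_{T\pO}\bigr)[\II\nabla v,\nabla v].
\]
The two matrices are positive semidefinite but need not commute, so this term has no pointwise sign.
\end{remark}

\end{document}
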